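\documentclass[runningheads,envcountsame,envcountsect,11pt]{llncs}
\usepackage[a4paper,margin=0.85in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\reach}{\leftrightsquigarrow}
\newcommand{\TAR}{\mathsf{TAR}}
\newcommand{\TJ}{\mathsf{TJ}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\mw}{\mathrm{mw}}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}

\title{Independent Set Reconfiguration and Modular-Width:\\ A Short Proof by Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Independent Set Reconfiguration and Modular-Width}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Independent Set Reconfiguration} asks whether one independent set of a graph can be turned into another by small steps.
Belmonte, Hanaka, Lampis, Ono, and Otachi showed that it can be solved in time $O^*(2^{\mw})$ on graphs of modular-width $\mw$, under each of the rules $\TAR$, $\TJ$, and $\TS$.
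We give a short proof of their theorem.
For $\TAR$ and $\TJ$, a local search with one kind of move finds a largest reachable set, and the same search decides reachability once ties are broken in favor of the target.
For $\TS$, the algorithm follows from one lemma on quotient graphs.
\end{abstract}

\section{Introduction}

Reconfiguration problems ask whether two solutions of a combinatorial problem are linked by a chain of solutions, each differing only slightly from the previous one.
In \textsc{Independent Set Reconfiguration} the solutions are independent sets, viewed as placements of tokens on vertices.
Three rules are standard.
Token Addition and Removal ($\TAR$) adds or removes one token, subject to a lower bound on the number of tokens.
Token Jumping ($\TJ$) moves one token to any vertex, and Token Sliding ($\TS$) moves one token along an edge.

Each rule gives a PSPACE-complete problem~\cite{HearnD05,ItoDHPSUU11,KaminskiMM12}, and bounding the bandwidth does not help~\cite{Wrochna18}.
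Modules have proved more useful.
Cographs admit polynomial-time algorithms under $\TS$~\cite{KaminskiMM12} and under $\TAR$ and $\TJ$~\cite{Bonsma16}, and modular decomposition is also a step in the $\TS$ algorithm for fork-free graphs~\cite{BartierBM24}.
Answering a question of Bonsma~\cite{Bonsma16}, Belmonte et al.\ proved the following theorem, of which we give a new proof.\footnote{We write $O^*(f)$ for $f$ times a polynomial in the size of the input.}

\begin{theorem}[\cite{BelmonteHLOO19}]
\label{thm:main}
For each of $\TAR$, $\TJ$, and $\TS$, there is an $O^*(2^{\mw})$-time algorithm for \textsc{Independent Set Reconfiguration}, where $\mw$ is the modular-width of the input graph.
\end{theorem}

The only earlier proof we know is that of~\cite{BelmonteHLOO19}, and most of it concerns $\TAR$.
It first computes largest reachable sets for all modules of a decomposition and all thresholds, merging the tables by a loop with three rules and eight invariants.
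A second recursive algorithm then decides reachability by testing whether modules can be emptied, deleting irrelevant vertices, and dividing the threshold among components.

Two ideas let us dispense with this machinery.
First, the current independent set cuts the whole decomposition tree, at all levels at once, into \emph{regions} that are easy to search.
If the set can be improved at all, then it can be improved inside one region (Lemma~\ref{lem:local}).
So plain local search, on the unchanged graph and with the unchanged threshold, replaces the tables.
Second, the search can maximize size first and overlap with a prescribed set second.
Two runs then decide reachability, and no second algorithm is needed.
For $\TS$, we replace the vertex-deletion lemmas of~\cite{BelmonteHLOO19} by lifting one walk from the quotient graph.

Several ingredients come from earlier work.
Bonsma~\cite{Bonsma16} used largest reachable sets, and the device of replaying only part of a sequence.
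From~\cite{BelmonteHLOO19} we take the search over sets in which each module is either full or empty, and the idea of examining the first moment at which some part of the graph gains tokens, applied there to one level of the decomposition.
That paper also identified what matters under $\TS$: which modules hold two or more tokens, and which can be emptied.
Finally, comparing extremal representatives is a familiar way to decide reachability; see~\cite{IsmailiAlaoui26} for a recent example and further references.

Section~\ref{sec:TAR} treats $\TAR$ (Theorem~\ref{thm:TAR}) and $\TJ$ (Corollary~\ref{cor:TJ}), and Section~\ref{sec:TS} treats $\TS$ (Theorem~\ref{thm:TS}).
We use only two results without proof: the computation of modular decompositions, and the standard reduction from $\TJ$ to $\TAR$.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a graph with $n\ge 1$ vertices, and $[r]=\{1,\dots,r\}$.
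For $M\subseteq V$, we write $G[M]$ for the induced subgraph and $N(M)$ for the set of vertices outside $M$ with a neighbor in $M$.
A set \emph{meets} $M$ if it intersects $M$, and \emph{misses} $M$ otherwise.
We study the following problem.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[] \textbf{Input:} A graph $G$, independent sets $S$ and $T$, and, for $\TAR$, an integer $k$.
\item[] \textbf{Parameter:} The modular-width $\mw$ of $G$.
\item[] \textbf{Question:} Is $T$ reachable from $S$ under the given rule?
\end{itemize}

\subsection{The $\TAR$ rule}

A \emph{$\TAR(k)$ sequence} is a sequence of independent sets of size at least $k$ in which consecutive sets differ in at most one vertex.
If one leads from $S$ to $T$, we call $T$ \emph{reachable} from $S$ and write $S\reach_k T$.
This is an equivalence relation on the independent sets of size at least $k$.
We assume $|S|,|T|\ge k$, since otherwise the answer is no.

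\subsection{The $\TJ$ and $\TS$ rules}

A \emph{jump} turns an independent set $X$ into an independent set $(X\setminus\{u\})\cup\{v\}$, where $u\in X$ and $v\notin X$.
It is a \emph{slide} if $u$ and $v$ are adjacent.
Reachability under $\TJ$ and $\TS$ is defined by sequences of jumps and slides, respectively.

\begin{proposition}[\cite{KaminskiMM12}]
\label{prop:TJ}
Two independent sets $S,T$ of equal size are connected by a sequence of jumps exactly when $S\reach_{|S|-1}T$.
\end{proposition}

\subsection{Modular-width}

A set $M\subseteq V$ is a \emph{module} if every vertex of $N(M)$ is adjacent to all of $M$.
The following is immediate.

\begin{observation}
\label{obs:module}
If an independent set $X$ meets a module $M$, then $X$ misses $N(M)$.
Hence $(X\setminus M)\cup B$ is independent for every independent set $B\subseteq M$.
\end{observation}

A \emph{decomposition tree} of $G$ is a rooted tree whose \emph{nodes} are nonempty modules of $G$.
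The root is $V$, the leaves are the singletons, and each non-leaf node is partitioned by its two or more children.
The \emph{modular-width} $\mw$ is the least positive integer such that, in some decomposition tree, no node has more than $\mw$ children.
(This is the usual recursive definition, unfolded.)
Such a tree is obtained in polynomial time from the modular decomposition~\cite{HabibP10,TedderCHP08} by splitting its series and parallel nodes into binary ones; see also~\cite{GajarskyLO13}.
We fix one for the rest of the paper.
It has fewer than $2n$ nodes.

\section{Local Search for Modular-Width under $\TAR$}
\label{sec:TAR}

We first solve an optimization problem: find a heaviest set reachable from $S$.
We show that local improvements can be found quickly (Lemma~\ref{lem:search}) and that a set with no local improvement is optimal (Lemma~\ref{lem:local}).
Reachability follows in Section~\ref{sec:reach}.

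\subsection{Computing a Heaviest Reachable Set}

Fix a set $Z\subseteq V$, which serves to break ties, and define the \emph{weight} of $X\subseteq V$ as
\[
w(X)=(n+1)|X|+|X\cap Z|.
\]
This is a sum of positive vertex weights, and
\begin{equation}
\label{eq:weight}
w(X)\le w(Y)\quad\text{implies}\quad |X|\le |Y|.
\end{equation}

For each node $M$, let $A_M$ be a heaviest independent subset of $M$.
These sets are computed bottom-up in time $O^*(2^{\mw})$ in the standard way.
At a leaf, $A_M=M$.
At any other node, Observation~\ref{obs:module} lets us take $A_M$ to be the union of the sets $A_{M'}$ over some of the children $M'$, and we try all choices.

\begin{definition}
Let $S$ be an independent set with $|S|\ge k$.
A node $P$ is \emph{deficient} if
\[
0<w(S\cap P)<w(A_P).
\]
Partition $V$ into \emph{regions} by putting two vertices together when they lie in exactly the same deficient nodes.
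A \emph{local improvement} of $S$ in a region $R$ is a $\TAR(k)$ sequence from $S$ to a heavier set that adds and removes only vertices of $R$.
\end{definition}

\begin{lemma}
\label{lem:search}
Given $S$ and a region $R$, we can find a local improvement of $S$ in $R$, or conclude that there is none, in time $O^*(2^{\mw})$.
\end{lemma}

\begin{proof}
No leaf is deficient.
The parent $P'$ of a deficient node $P$ is deficient, because $S\cap P'$ is nonempty and exchanging $S\cap P$ for $A_P$ turns it into a heavier independent set (Observation~\ref{obs:module}).
Thus either no node is deficient and $R=V$, or $R$ is the union of the non-deficient children of the smallest deficient node containing it.
In both cases $R$ is a disjoint union of non-deficient nodes $M_1,\dots,M_r$ with $r\le\mw$.

Let $B_i=S\cap M_i$ if $S$ meets $M_i$, and $B_i=A_{M_i}$ otherwise.
Then $B_i$ is a heaviest independent subset of $M_i$, and by~\eqref{eq:weight} also a largest one.
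Form an auxiliary graph on those sets
\[
(S\setminus R)\cup\bigcup_{i\in I}B_i,\qquad I\subseteq[r],
\]
that are independent and have size at least $k$; note that $S$ is one of them.
Join two sets if they differ by a single $B_i$.
This graph has at most $2^r$ vertices, each of degree at most $r$.
We search it for a path from $S$ to a heavier set.

Such a path gives a local improvement, by adding or removing each $B_i$ one vertex at a time.
Conversely, take a local improvement in $R$, and in each of its sets $X$ replace every nonempty $X\cap M_i$ by $B_i$.
This leaves $S$ unchanged, preserves independence by Observation~\ref{obs:module}, and decreases neither size nor weight.
Consecutive sets become equal or adjacent in the auxiliary graph, so the search succeeds.
\qed
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:local}
If a set heavier than $S$ is reachable from $S$, then $S$ has a local improvement in some region.
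\end{lemma}

\begin{proof}
A set heavier than $S$ outweighs $S$ on some region.
Take a shortest $\TAR(k)$ sequence $S=X_0,\dots,X_\ell$ whose last set outweighs $S$ on some region, say $w(X_\ell\cap R)>w(S\cap R)$.
Its last step adds a vertex of $R$.
For $j<\ell$, minimality and~\eqref{eq:weight} show that $X_j$ has at most as many vertices as $S$ in each region.
Summing over all regions but one gives
\begin{equation}
\label{eq:outside}
|X_j\setminus R'|\le |S\setminus R'|\qquad\text{for every region $R'$ and every $j<\ell$.}
\end{equation}

\smallskip\noindent\textbf{Case 1:} \emph{Some $X_j$ with $j<\ell$ misses a deficient node.}
Let $P$ be a minimal deficient node missed by $X_j$.
No node below $P$ is deficient, so $P$ is a region, and~\eqref{eq:outside} gives $|S\setminus P|\ge|X_j|\ge k$.
We may therefore remove all of $S\cap P$ from $S$ and then, by Observation~\ref{obs:module}, add $A_P$.
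This is a local improvement in $P$.

\smallskip\noindent\textbf{Case 2:} \emph{Every $X_j$ with $j<\ell$ meets every deficient node.}
Then so does $X_\ell\supseteq X_{\ell-1}$.
We replay only the steps made inside $R$, that is, we put
\[
Y_j=(X_j\cap R)\cup(S\setminus R)\qquad(0\le j\le\ell).
\]
Suppose that $u\in X_j\cap R$ is adjacent to $v\in S\setminus R$.
As $u$ and $v$ lie in different regions, some deficient node $P$ contains exactly one of them, and the other is in $N(P)$.
This is impossible, since both $X_j$ and $S$ meet $P$ and hence miss $N(P)$.
So every $Y_j$ is independent.
By~\eqref{eq:outside} we have $|Y_j|\ge|X_j|\ge k$ for $j<\ell$, and $Y_\ell\supseteq Y_{\ell-1}$.
Since $Y_0=S$ and $w(Y_\ell)>w(S)$, the sequence $Y_0,\dots,Y_\ell$ is a local improvement in $R$.
\qed
\end{proof}

\begin{theorem}
\label{thm:heaviest}
Given $G$, $k$, $Z$, and an independent set $S$ with $|S|\ge k$, a heaviest set reachable from $S$ can be computed in time $O^*(2^{\mw})$.
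\end{theorem}

\begin{proof}
Compute the at most $n$ regions of the current set and apply Lemma~\ref{lem:search} to each.
If a local improvement is found, move to its last set and repeat.
Otherwise stop; by Lemma~\ref{lem:local}, the current set is a heaviest one in its equivalence class, which is the class of $S$.
Weights are integers between $0$ and $n(n+2)$, so there are $O(n^2)$ rounds.
\qed
\end{proof}

\subsection{Reachability}
\label{sec:reach}

It remains to choose the tie-breaking set.

\begin{theorem}[$\TAR$]
\label{thm:TAR}
Whether $S\reach_k T$ can be decided in time $O^*(2^{\mw})$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:heaviest} to $T$ with $Z=\emptyset$, obtaining a largest set $T^*$ reachable from $T$.
Then apply it to $S$ with $Z=T^*$, obtaining $S^*$.
Answer yes if and only if $S^*=T^*$.

If $S^*=T^*$, then $S\reach_k T$ by transitivity.
Conversely, if $S\reach_k T$, then $T^*$ is a largest set reachable from $S$.
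Any other reachable set $X$ has $|X|\le|T^*|$, hence $|X\cap T^*|<|T^*|$, and so it is lighter than $T^*$ in the second run.
Thus $S^*=T^*$.
\qed
\end{proof}

Jumps preserve size, so Proposition~\ref{prop:TJ} now settles $\TJ$.

\begin{corollary}[$\TJ$]
\label{cor:TJ}
Reachability under $\TJ$ can be decided in time $O^*(2^{\mw})$.
\end{corollary}

\section{Recursion for Modular-Width under $\TS$}
\label{sec:TS}

In this section, reachability refers to $\TS$ and is denoted by $\reach$.
We track which children of the root are occupied, and recurse only into those that can never be emptied.

Let $n\ge2$, and let $V_1,\dots,V_r$ be the children of the root.
Between two of these modules, either all edges are present or none.
The \emph{quotient graph} $Q$ on $[r]$ joins $i$ and $j$ when all edges between $V_i$ and $V_j$ are present.
The \emph{support} of $X\subseteq V$ is $\sigma(X)=\{i : X\text{ meets }V_i\}$.
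Thus $X$ is independent if and only if $\sigma(X)$ is independent in $Q$ and each $X\cap V_i$ is independent.

Consider a slide from $V_i$ to $V_j$ with $i\ne j$.
By independence, $V_j$ holds no token before the slide and $V_i$ holds none after it.
This gives the following.

\begin{observation}
\label{obs:cross}
A slide from $V_i$ to $V_j$ with $i\neq j$ changes the numbers of tokens in $(V_i,V_j)$ from $(1,0)$ to $(0,1)$.
In particular, the set $H=\{i : |X\cap V_i|\ge2\}$ is the same for all $X$ reachable from $S$.
\end{observation}

Call a slide in $Q$ \emph{allowed} if neither of its ends is in $H$.
Let $\mathcal C$ be the family of independent sets of $Q$ reachable from $\sigma(S)$ by allowed slides, and let $F$ be the set of indices that belong to every member of $\mathcal C$.

\begin{lemma}
\label{lem:TS}
Suppose that $|S|=|T|$. Then $S\reach T$ if and only if
\begin{enumerate}
\item[(i)] $\sigma(T)\in\mathcal C$, and
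\item[(ii)] $S\cap V_i\reach T\cap V_i$ in $G[V_i]$ for every $i\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sequence of slides from $S$ to $T$.
By Observation~\ref{obs:cross}, each step either preserves the support or changes it by an allowed slide.
Hence all the supports are in $\mathcal C$, which gives~(i).
For $i\in F$, the module $V_i$ is occupied throughout, so by the same observation no token enters or leaves it.
Restricting the sequence to $V_i$ gives~(ii).

Conversely, assume (i) and (ii).
Starting from $S$, perform the sequences in~(ii) one after another.
They are valid in $G$ by Observation~\ref{obs:module}, and they preserve the support.
Next, since allowed slides are reversible, there is a sequence of them from $\sigma(S)$ to $\sigma(T)$ that visits \emph{every} member of $\mathcal C$.
We follow it in $G$.
When it slides from $i$ to $j$, the module $V_i$ holds exactly one token, as $i\notin H$.
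We slide this token to a vertex of the unoccupied module $V_j$, choosing a vertex of $T$ whenever $T$ meets $V_j$.
The new set is independent because its support is.

Let $X$ be the final set, so that $\sigma(X)=\sigma(T)$.
For $i\in F$, the second phase does not touch $V_i$, and so $X\cap V_i=T\cap V_i$.
For $i\in\sigma(T)\setminus F$, the module $V_i$ was unoccupied at some point of the second phase.
Its single token arrived later and was therefore placed on $T$.
Hence $X\subseteq T$, and $|X|=|S|=|T|$ gives $X=T$.
\qed
\end{proof}

\begin{theorem}[$\TS$]
\label{thm:TS}
Whether $S\reach T$ can be decided in time $O^*(2^{\mw})$.
\end{theorem}

\begin{proof}
If $|S|\ne|T|$, answer no.
Otherwise, if $n=1$, answer yes.
In the remaining case, compute $\mathcal C$ and $F$ by a graph search over at most $2^{\mw}$ sets, each admitting at most $\mw^2$ slides.
Check condition~(i) of Lemma~\ref{lem:TS} directly, and condition~(ii) recursively using the subtrees rooted at the $V_i$.
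There is at most one call for each node of the tree.
\qed
\end{proof}

Theorem~\ref{thm:TAR}, Corollary~\ref{cor:TJ}, and Theorem~\ref{thm:TS} together prove Theorem~\ref{thm:main}.

\end{document}
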